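\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{satz}{Theorem}
\newtheorem{koro}[satz]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Rad}{\mathrm{R}}
\newcommand{\FT}{\mathbf{F}_{\!-j}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\begin{document}

\begin{center}
{\Large\bf Projection Functions and the\\[1mm] Fourier Transform of Area Measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.}
A theorem stated by Dorrek and Schuster characterizes $j$-projection bodies in $\R^n$ by a Fourier identity between area measures. A short proof is given that this identity is necessary for every $j$, and that it is sufficient for $j\in\{1,n-1\}$ and for coaxial bodies of revolution. For every $2\le j\le n-2$, sufficiency is shown to be false, so the theorem cannot be proved as stated. A characterization valid for all $j$ is obtained by imposing the identity in every linear position.
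\end{quote}

\section{Introduction}

Intersection bodies, introduced by Lutwak \cite{Lut}, were the key to the Busemann--Petty problem. For a higher order version of that problem, Koldobsky \cite{Kol} defined $j$-intersection bodies and described them by the Fourier transforms of powers of their radial functions. Dorrek and Schuster \cite{DS} proposed the following counterpart for projections, examples of which go back to McMullen \cite{McM} and Schneider \cite{Sch96}. Throughout, $n\ge3$ and $1\le j\le n-1$. We write $\mathcal K^n_e$ for the set of origin-symmetric convex bodies in $\R^n$ with interior points and $\Gr_{j,n}$ for the Grassmannian of $j$-dimensional subspaces.

\medskip
\noindent{\bf Definition} (\cite{DS}) \emph{For $K,L\in\mathcal K^n_e$, put
\[\delta(E)=\vol_j(K|E)-\vol_{n-j}(L|E^\perp),\qquad E\in\Gr_{j,n}.\]
If $\delta$ vanishes identically, then $K$ is the \emph{$j$-projection body} of $L$.}
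\medskip

The main theorem of \cite{DS} (Theorem 2 there; we refer to the arXiv version) asserts that $K$ is the $j$-projection body of $L$ if and only if
\begin{equation}\label{F}
\FT S_j(K,\cdot)=c\,S_{n-j}(L,\cdot),\qquad\text{where } c=\frac{(2\pi)^{n-j}j}{n-j}.
\end{equation}
Here, $S_j(K,\cdot)$ is the $j$th area measure of $K$ and $\FT$ is the spherical Fourier transform of degree $-j$. For $j=1$, this amounts to a known formula for projection bodies (see \cite{KRZ}). For the relation of $\FT$ to integral geometry and valuations, see also \cite{GHW,FW}.

\emph{We do not prove this assertion in full, because its `if' part is false whenever $2\le j\le n-2$.} We give a short proof of the remaining cases, correct the statement, and construct counterexamples. Our first result identifies the exact content of (\ref{F}).

\begin{satz}\label{thm1}
Bodies $K,L\in\mathcal K^n_e$ satisfy (\ref{F}) if and only if, for every $u\in\Sn$, the mean of $\delta$ over the subspaces $E\in\Gr_{j,n}$ containing $u$ is zero. In particular, (\ref{F}) holds whenever $K$ is the $j$-projection body of $L$.
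\end{satz}

\begin{koro}\label{cor2}
Let $K,L\in\mathcal K^n_e$. Suppose that $j\in\{1,n-1\}$, or that $K$ and $L$ are bodies of revolution with a common axis. Then $K$ is the $j$-projection body of $L$ if and only if (\ref{F}) holds.
\end{koro}

As in \cite{DS}, we start from the Cauchy--Kubota formula, and an averaged identity like that of Theorem \ref{thm1} is an intermediate step there. The argument in \cite{DS} also relies on a uniqueness theorem of Goodey \cite{Goo} and on the bijectivity of Radon transforms between spaces of smooth spherical functions on Grassmannians \cite{GZ}. We need neither, and we invert no Radon transform. Testing against a single spherical harmonic reduces Theorem \ref{thm1} to one identity, (\ref{key}) below.

The relation $\delta=0$ is linearly covariant, and this suggests how to repair the characterization.

\begin{satz}\label{thm3}
Let $K,L\in\mathcal K^n_e$. Then $K$ is the $j$-projection body of $L$ if and only if
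\[\FT S_j(AK,\cdot)=c\,S_{n-j}(A^{-\mathrm T}L,\cdot)\qquad\text{for every }A\in\mathrm{SL}(n).\]
\end{satz}

Our last result shows that one position is not enough.

\begin{satz}\label{thm4}
Suppose that $2\le j\le n-2$. For small $|t|$, let $K_t\in\mathcal K^n_e$ be the body with support function
\[h(K_t,u)=1+t\,\mathrm{Re}\,(u_1+\mathrm iu_2)^4,\qquad u\in\Sn.\]
For all sufficiently small $t\ne0$, there is a body $L_t\in\mathcal K^n_e$ of class $C^2_+$ such that $K_t$ and $L_t$ satisfy (\ref{F}), but $K_t$ is not the $j$-projection body of $L_t$.
\end{satz}

The gap in \cite{DS} is in the first step of the proof of their Theorem 2. Goodey's theorem (Proposition 3.1 there) compares the Radon transforms of the $j$th projection functions of two convex bodies. It is applied to $\vol_j(K|\,\cdot\,)$ and $E\mapsto\vol_{n-j}(L|E^\perp)$, but the latter need not be the $j$th projection function of any body. We are not aware of an earlier correction.

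Sections 2 and 3 collect the classical facts that we use. Theorem \ref{thm1}, Corollary \ref{cor2}, and Theorem \ref{thm3} are proved in Section 4, and Theorem \ref{thm4} in Section 5.

\section{Background Material from Harmonic Analysis}

Let $\kappa_d$ be the volume of the $d$-dimensional unit ball. Unless another measure is named, integrals over spheres and Grassmannians refer to invariant probability measures. For $f\in C(\Sn)$ and a subspace $E\neq\{0\}$, let
\[\Rad f(E)=\int_{\Sn\cap E}f(u)\,du.\]
There is only one invariant probability measure on the pairs $(u,E)$ with $u\in E$. Hence, for $g\in C(\Gr_{d,n})$,
\begin{equation}\label{flag}
\int_{\Gr_{d,n}}g(E)\,\Rad f(E)\,dE=\int_{\Sn}f(u)\int_{E\ni u}g(E)\,dE\,du .
\end{equation}

Let $\mathcal H^n_{2k}$ be the space of spherical harmonics of degree $2k$, also viewed as homogeneous harmonic polynomials. These spaces span a dense subspace of the even continuous functions, and also of the space $C_e^\infty(\Sn)$ of even smooth functions. We need two classical facts about $Y\in\mathcal H^n_{2k}$. The first is the Funk--Hecke formula for the cosine transform \cite[Section 3.4]{Gro}:
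\begin{equation}\label{FH}
\frac1{2\kappa_{n-1}}\int_{\Sn}|u\cdot v|\,Y(u)\,du=\gamma_{2k}Y(v),\qquad\text{with }\gamma_{2k}\ne0 .
\end{equation}
The second is Hecke's identity \cite[Chapter IV, \S3]{SW} for the Fourier transform $\hat\tau(x)=\int_{\R^n}\tau(y)e^{-\mathrm ix\cdot y}dy$:
\begin{equation}\label{Hecke}
\hat\tau=(-1)^k(2\pi)^{n/2}\,\tau\qquad\text{for }\tau(x)=Y(x)e^{-|x|^2/2}.
\end{equation}

For $f\in C^\infty_e(\Sn)$, the distributional Fourier transform of $|x|^{-j}f(x/|x|)$ has the form $|x|^{j-n}(\FT f)(x/|x|)$. This defines a continuous operator $\FT$ on $C_e^\infty(\Sn)$ (see \cite{GYY}). Pairing with $\tau$ in polar coordinates shows that $\FT$ acts on $\mathcal H^n_{2k}$ as multiplication by
\begin{equation}\label{mult}
a_{2k}=(-1)^k(2\pi)^{n/2}\,\frac{m_{n-j}}{m_j},\qquad\text{where } m_d=\int_0^\infty r^{2k+d-1}e^{-r^2/2}dr .
\end{equation}
Thus $\FT$ is self-adjoint, and it is extended to even measures by duality. By density, (\ref{F}) is equivalent to
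\begin{equation}\label{FY}
a_{2k}\int_{\Sn}Y\,dS_j(K,\cdot)=c\int_{\Sn}Y\,dS_{n-j}(L,\cdot)\qquad(k\ge0,\ Y\in\mathcal H^n_{2k}).
\end{equation}

The following relation is due to Koldobsky \cite{Kol}. For a single harmonic, it has a very short proof.

\begin{lem}\label{lem}
If $Y\in\mathcal H^n_{2k}$ and $E\in\Gr_{j,n}$, then
\[c\,\kappa_j\,\Rad Y(E)=a_{2k}\,\kappa_{n-j}\,\Rad Y(E^\perp).\]
\end{lem}

\noindent{\it Proof.} Take $\tau$ as in (\ref{Hecke}). Fourier inversion at the origin, applied to the function $y\mapsto\int_{y+E}\tau$ on $E^\perp$, gives $(2\pi)^{n-j}\int_E\tau=\int_{E^\perp}\hat\tau$ for the Lebesgue measures of these subspaces. In polar coordinates, this reads
\[(2\pi)^{n-j}j\kappa_j\,m_j\,\Rad Y(E)=(-1)^k(2\pi)^{n/2}(n-j)\kappa_{n-j}\,m_{n-j}\,\Rad Y(E^\perp).\]
Now divide by $(n-j)m_j$. \eop

\section{Area Measures and Projection Functions}

All facts in this section can be found in \cite[Sections 2.5, 5.1, and 5.3]{Sch}. The only one needed for Theorem \ref{thm1} is the Cauchy--Kubota formula: for $K\in\mathcal K^n_e$ and $u\in\Sn$, the mean of $\vol_j(K|\,\cdot\,)$ over the $j$-dimensional subspaces of $u^\perp$ is
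\begin{equation}\label{CK}
\int_{E\subseteq u^\perp}\vol_j(K|E)\,dE=\frac{\kappa_j}{2\kappa_{n-1}}\int_{\Sn}|u\cdot v|\,dS_j(K,v).
\end{equation}

The rest of this section is used only for the counterexamples. For $h\in C^2(\Sn)$, let $s_d(h)$ be the $d$th elementary symmetric function of the eigenvalues of $\nabla^2h+h\,\mathrm{Id}$, normalized by $s_d(1)=1$. If $h$ is even and $C^2$-close to $1$, then it is the support function of a body $M\in\mathcal K^n_e$ of class $C^2_+$, and $s_d(h)$ is the density of $S_d(M,\cdot)$ with respect to spherical Lebesgue measure. The derivative of $s_d$ at $h=1$ is $d\,\Box$, where $\Box=1+\Delta/(n-1)$ and $\Delta$ is the spherical Laplacian.

Let $h=1+\varphi$ and $E\in\Gr_{d,n}$ with $d\ge2$. The support function of $M|E$ is the restriction of $h$ to $E$. Mixed volume in $E$ extends to a bounded symmetric $d$-linear form $V$ on $C^2(\Sn\cap E)$, with
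\[V(\varphi,\psi,1,\dots,1)=\kappa_d\int_{\Sn\cap E}\Big(\varphi\psi-\frac{\nabla_{\!E}\varphi\cdot\nabla_{\!E}\psi}{d-1}\Big)du,\]
where $\nabla_{\!E}$ is the gradient on $\Sn\cap E$. The binomial expansion of $V(h,\dots,h)$ therefore gives
\begin{equation}\label{var}
\frac{\vol_d(M|E)}{\kappa_d}=1+d\,\Rad\varphi(E)+\frac d2\int_{\Sn\cap E}\!\!\big((d-1)\varphi^2-|\nabla_{\!E}\varphi|^2\big)du+O(\|\varphi\|_{C^2}^3).
\end{equation}

\section{Proof of the Main Results}

\noindent{\it Proof of Theorem \ref{thm1}.} Let $Y\in\mathcal H^n_{2k}$. Multiply (\ref{CK}) by $Y(u)$ and integrate. By (\ref{flag}), applied to the complements $E^\perp$, and by (\ref{FH}),
\[\int_{\Gr_{j,n}}\vol_j(K|E)\,\Rad Y(E^\perp)\,dE=\kappa_j\gamma_{2k}\int_{\Sn}Y\,dS_j(K,\cdot).\]
The same formula for $L$ and $n-j$ is
\[\int_{\Gr_{j,n}}\vol_{n-j}(L|E^\perp)\,\Rad Y(E)\,dE=\kappa_{n-j}\gamma_{2k}\int_{\Sn}Y\,dS_{n-j}(L,\cdot).\]
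Apply Lemma \ref{lem} in the first equation and subtract the second. This yields
\begin{equation}\label{key}
\begin{split}
&\int_{\Gr_{j,n}}\delta(E)\,\Rad Y(E)\,dE\\
&\qquad=\frac{\kappa_{n-j}\gamma_{2k}}{c}\left(a_{2k}\int_{\Sn}Y\,dS_j(K,\cdot)-c\int_{\Sn}Y\,dS_{n-j}(L,\cdot)\right).
\end{split}
\end{equation}
Since $\gamma_{2k}\ne0$, condition (\ref{FY}) holds precisely when the left hand side vanishes for all even harmonics $Y$. By (\ref{flag}), this means that the even continuous function $u\mapsto\int_{E\ni u}\delta(E)\,dE$ is zero. \eop

\noindent{\it Proof of Corollary \ref{cor2}.} Necessity is part of Theorem \ref{thm1}, so assume (\ref{F}). By (\ref{key}), $\delta$ is orthogonal to $\Rad f$ for every even polynomial $f$. It suffices to show that $\delta$ is a uniform limit of such functions $\Rad f$, since then $\int\delta^2=0$.

For $j=1$, this is clear, as $\Rad f(\R u)=f(u)$. For $j=n-1$, it follows from Lemma \ref{lem}, by which $\Rad Y(u^\perp)=b_kY(u)$ on $\mathcal H^n_{2k}$ with constants $b_k\neq0$. If $K$ and $L$ have the common axis of revolution $\R e$, then $\delta(E)$ is a continuous function of $|P_Ee|^2$, where $P_E$ is the orthogonal projection onto $E$. For $f(u)=(u\cdot e)^{2k}$, the function $\Rad f(E)$ is a positive multiple of $|P_Ee|^{2k}$, so the Weierstrass approximation theorem applies. \eop

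The covariance shown in the first half of the next proof is \cite[Theorem 5.1]{DS}, which builds on \cite{Sch96}. We derive it directly.

\medskip
\noindent{\it Proof of Theorem \ref{thm3}.} Let $K$ be the $j$-projection body of $L$. Take $A\in\mathrm{SL}(n)$ and $E\in\Gr_{j,n}$, and put $F=A^{\mathrm T}E$. Then $AF^\perp=E^\perp$. As maps from $F\oplus F^\perp$ to $E\oplus E^\perp$, we thus have
\[A=\begin{pmatrix}A_1&0\\ *&A_2\end{pmatrix},\qquad A^{-\mathrm T}=\begin{pmatrix}A_1^{-\mathrm T}&*\\0&A_2^{-\mathrm T}\end{pmatrix},\qquad|\det A_1|=|\det A_2|^{-1}.\]
Hence $AK|E=A_1(K|F)$ and $A^{-\mathrm T}L|E^\perp=A_2^{-\mathrm T}(L|F^\perp)$ have equal volumes. So $AK$ is the $j$-projection body of $A^{-\mathrm T}L$, and Theorem \ref{thm1} gives the identity.

Conversely, fix $E\in\Gr_{j,n}$ and write $P=P_E$, $Q=P_{E^\perp}$. For $s>0$, choose
\[A=s^{-(n-j)/n}(P+sQ)\in\mathrm{SL}(n),\qquad\text{so that}\qquad A^{-\mathrm T}=s^{-j/n}(sP+Q).\]
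Apply (\ref{key}) with $Y=1$ to $AK$ and $A^{-\mathrm T}L$, and cancel the common factor $s^{-j(n-j)/n}$. We obtain
\[\int_{\Gr_{j,n}}\vol_j\big((P+sQ)K\,|\,F\big)\,dF=\int_{\Gr_{j,n}}\vol_{n-j}\big((sP+Q)L\,|\,F^\perp\big)\,dF .\]
As $s\to0$, the integrands converge boundedly to $\vol_j(K|E)\,|\cos(E,F)|$ and $\vol_{n-j}(L|E^\perp)\,|\cos(E^\perp,F^\perp)|$. Here, $|\cos(E,F)|$ is the Jacobian of the orthogonal projection from $E$ to $F$. The two cosines are equal and have positive mean, so $\delta(E)=0$. \eop

\section{Counterexamples}

Let $2\le j\le n-2$. We write $z=x_1+\mathrm ix_2$ for $x\in\R^n$ and $p(x)=\mathrm{Re}\,z^4$, so that $p\in\mathcal H^n_4$ and $h(K_t,\cdot)=1+tp$.

We first solve (\ref{F}) for $L_t$ by linearizing at the ball, as is usual for the Christoffel--Minkowski problem (cf.\ \cite{GM}). We then show that the second order term of $\delta$ does not vanish. For this we use a mean value property of Radon transforms, in the spirit of those of \'Asgeirsson and John (see \cite{Joh}).

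\medskip
\noindent{\it Proof of Theorem \ref{thm4}.} {\bf Step 1: The bodies $L_t$.}
The kernel of $\Box$ consists of the linear functions, which are odd. By Schauder theory and the Fredholm alternative (see \cite[Chapter 6]{GT}), the self-adjoint elliptic operator $\Box$ is therefore an isomorphism $C_e^{2,1/2}(\Sn)\to C_e^{0,1/2}(\Sn)$ of H\"older spaces of even functions. By the inverse function theorem, the polynomial map $s_{n-j}$ between these spaces has a smooth local inverse near $1$.

The function $a_0^{-1}\FT s_j(1+tp)$ is a polynomial in $t$ with coefficients in $C_e^\infty(\Sn)$, and it equals $1$ at $t=0$. Hence, for small $|t|$, there is a smooth curve $t\mapsto g_t\in C_e^{2,1/2}(\Sn)$ with $g_0=1$ and
\begin{equation}\label{gt}
s_{n-j}(g_t)=a_0^{-1}\,\FT s_j(1+tp).
\end{equation}
Define $L_t\in\mathcal K^n_e$ by $h(L_t,\cdot)=(\kappa_j/\kappa_{n-j})^{1/(n-j)}g_t$. This body is of class $C^2_+$. Lemma \ref{lem} with $Y=1$ gives $a_0\kappa_{n-j}=c\kappa_j$, so (\ref{gt}) says that $K_t$ and $L_t$ satisfy (\ref{F}).

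Differentiating (\ref{gt}) at $t=0$ yields $(n-j)\Box\dot g_0=j(a_4/a_0)\Box p$. Thus, in the $C^2$ norm,
\begin{equation}\label{taylor}
g_t=1+t\,b\,p+t^2w+O(t^3),\qquad b=\frac{j\,a_4}{(n-j)\,a_0}\ne0,
\end{equation}
for some $w\in C^2(\Sn)$.

\medskip
\noindent{\bf Step 2: The second order term.}
Assume that $K_t$ is the $j$-projection body of $L_t$ along a sequence of non-zero $t$ tending to $0$. Then, for each $E\in\Gr_{j,n}$, the expansions of $\vol_j(K_t|E)$ and $\vol_{n-j}(L_t|E^\perp)$ in $t$ agree up to second order. For a subspace $F\neq\{0\}$, put
\[q(F)=\int_{\Sn\cap F}|P_F\,\mathrm{grad}\,p(u)|^2\,du,\]
where $\mathrm{grad}$ is the gradient in $\R^n$. By Euler's relation, $|\nabla_{\!F}p|^2=|P_F\,\mathrm{grad}\,p|^2-16p^2$ on $\Sn\cap F$. Comparing the coefficients of $t^2$ by means of (\ref{var}) and (\ref{taylor}), we get
\begin{equation}\label{second}
j\,q(E)-(n-j)b^2q(E^\perp)=\Rad\varphi(E)+\Rad\psi(E^\perp),\qquad E\in\Gr_{j,n},
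\end{equation}
with the continuous functions $\varphi=j(j+15)p^2$ and $\psi=-(n-j)\big(2w+b^2(n-j+15)p^2\big)$.

Now average (\ref{second}) over the group $\mathrm{SO}(2)\times\mathrm O(n-2)$, whose first factor rotates the $z$-plane. Then $\varphi$ and $\psi$ become functions $\bar\varphi$ and $\bar\psi$ of $|z|^2$. The group moves $p$ through the polynomials $\mathrm{Re}(e^{4\mathrm i\alpha}z^4)$. At a fixed point, their gradients run uniformly through the circle of radius $4|z|^3$ in the $z$-plane. So $q$ is replaced by
\begin{equation}\label{qbar}
\bar q(F)=8\big(|P_Fe_1|^2+|P_Fe_2|^2\big)\,\Rad(|z|^6)(F),
\end{equation}
where $e_1,\dots,e_n$ is the standard basis, and we arrive at
\begin{equation}\label{avg}
j\,\bar q(E)-(n-j)b^2\,\bar q(E^\perp)=\Rad\bar\varphi(E)+\Rad\bar\psi(E^\perp).
\end{equation}

\medskip
\noindent{\bf Step 3: A functional that annihilates the right hand side.}
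For $\lambda,\mu\in[0,1]$, let $E_{\lambda,\mu}\in\Gr_{j,n}$ have the orthonormal basis
\[\sqrt\lambda\,e_1+\sqrt{1-\lambda}\,e_3,\qquad\sqrt\mu\,e_2+\sqrt{1-\mu}\,e_4,\qquad e_i\quad(5\le i\le j+2).\]
This is possible because $2\le j\le n-2$. Its complement has the orthonormal basis
\[\sqrt{1-\lambda}\,e_1-\sqrt\lambda\,e_3,\qquad\sqrt{1-\mu}\,e_2-\sqrt\mu\,e_4,\qquad e_i\quad(j+3\le i\le n).\]
In the corresponding coordinates $y$, we have $|z|^2=\lambda y_1^2+\mu y_2^2$ on $E_{\lambda,\mu}$ and $|z|^2=(1-\lambda)y_1^2+(1-\mu)y_2^2$ on $E_{\lambda,\mu}^\perp$.

Fix $\lambda\in[0,1]$, put $\ell=\lambda\cos^2\theta$, and let $\langle\,\cdot\,\rangle$ denote the mean over $\theta\in[0,2\pi]$. For $\Psi\in C(\Gr_{j,n})$, define
\[\Lambda\Psi=\langle\Psi(E_{\ell,\ell})\rangle-\Psi(E_{\lambda,0}).\]
Write $(y_1,y_2)=\rho(\cos\theta,\sin\theta)$. If $y$ is uniformly distributed on a unit sphere, then $\theta$ is uniform and independent of $\rho$. Moreover,
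\[|z|^2=\ell\rho^2\ \text{ on }E_{\lambda,0},\qquad|z|^2=(1-\ell)\rho^2\ \text{ on }E_{\lambda,0}^\perp .\]
For fixed $\ell$, these are also the expressions for $|z|^2$ on $E_{\ell,\ell}$ and $E_{\ell,\ell}^\perp$, respectively. Since $\bar\varphi$ and $\bar\psi$ depend only on $|z|^2$, it follows that $\Lambda$ annihilates both terms on the right of (\ref{avg}).

For the left hand side, let $\beta_d>0$ be the mean of $\rho^6$ over $\mathbb S^{d-1}$. By (\ref{qbar}) and $\lambda=2\langle\ell\rangle$,
\begin{align*}
\bar q(E_{\ell,\ell})&=16\beta_j\,\ell^4,&\bar q(E_{\lambda,0})&=16\beta_j\langle\ell\rangle\langle\ell^3\rangle,\\
\bar q(E_{\ell,\ell}^\perp)&=16\beta_{n-j}(1-\ell)^4,&\bar q(E_{\lambda,0}^\perp)&=16\beta_{n-j}\langle1-\ell\rangle\langle(1-\ell)^3\rangle .
\end{align*}
The means of $\ell,\ell^2,\ell^3,\ell^4$ are $\frac12\lambda$, $\frac38\lambda^2$, $\frac5{16}\lambda^3$, $\frac{35}{128}\lambda^4$. Applying $\Lambda$ to (\ref{avg}) therefore gives
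\[j\beta_j\cdot\tfrac{15}8\lambda^4=(n-j)b^2\beta_{n-j}\left(6\lambda^2-6\lambda^3+\tfrac{15}8\lambda^4\right)\qquad\text{for all }\lambda\in[0,1].\]
As $b\ne0$, the coefficients of $\lambda^2$ differ. This contradiction completes the proof. \eop

We close with the consequences for the other results of \cite{DS}. The conditions in their Theorem 3 and Corollary 4 are shown in their Theorem 4.1 to be equivalent to (\ref{F}). The `if' parts of these two statements thus also fail for $2\le j\le n-2$. Arguments that use only the necessity of (\ref{F}) are unaffected, by Theorem \ref{thm1}. The use of its sufficiency for bodies of revolution, in \cite[Example 5.2 (f) and Theorem 6.3]{DS}, is justified by Corollary \ref{cor2}.

\begin{thebibliography}{99}
\footnotesize

\bibitem{DS} F. Dorrek and F.E. Schuster, \emph{Projection functions, area measures and the Alesker--Fourier transform}, J. Funct. Anal. {\bf 273} (2017), 2026--2069; arXiv:1608.03768.

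\bibitem{FW} D. Faifman and T. Wannerer, \emph{The Fourier transform on valuations is the Fourier transform}, arXiv:2309.07048.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Goo} P. Goodey, \emph{Radon transforms of projection functions}, Math. Proc. Cambridge Philos. Soc. {\bf 123} (1998), 159--168.

\bibitem{GHW} P. Goodey, D. Hug, and W. Weil, \emph{Kinematic formulas for area measures}, arXiv:1507.03353.

\bibitem{GYY} P. Goodey, V. Yaskin, and M. Yaskina, \emph{A Fourier transform approach to Christoffel's problem}, Trans. Amer. Math. Soc. {\bf 363} (2011), 6351--6384.

\bibitem{GZ} P. Goodey and G. Zhang, \emph{Inequalities between projection functions of convex bodies}, Amer. J. Math. {\bf 120} (1998), 345--367.

\bibitem{Gro} H. Groemer, \emph{Geometric applications of Fourier series and spherical harmonics}, Cambridge University Press, 1996.

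\bibitem{GM} P. Guan and X.-N. Ma, \emph{The Christoffel--Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. {\bf 151} (2003), 553--577.

\bibitem{Joh} F. John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. {\bf 4} (1938), 300--322.

\bibitem{Kol} A. Koldobsky, \emph{A generalization of the Busemann--Petty problem on sections of convex bodies}, Israel J. Math. {\bf 110} (1999), 75--91.

\bibitem{KRZ} A. Koldobsky, D. Ryabogin, and A. Zvavitch, \emph{Projections of convex bodies and the Fourier transform}, Israel J. Math. {\bf 139} (2004), 361--380.

\bibitem{Lut} E. Lutwak, \emph{Intersection bodies and dual mixed volumes}, Adv. Math. {\bf 71} (1988), 232--261.

\bibitem{McM} P. McMullen, \emph{Volumes of projections of unit cubes}, Bull. London Math. Soc. {\bf 16} (1984), 278--280.

\bibitem{Sch96} R. Schneider, \emph{Volumes of projections of polytope pairs}, Rend. Circ. Mat. Palermo (2) Suppl. {\bf 41} (1996), 217--225.

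\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SW} E.M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
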